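# Ghost-Free N = 1 Non-Abelian Tensor Multiplet in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We complete the N = 1 non-Abelian tensor multiplet of Nishino and Rajpoot to an exact theory that is free of ghosts at all values of the fields. The known all-order completion, due to Sezgin and Wulff, has indefinite kinetic terms beyond a finite scalar amplitude, and we show that its energy is unbounded below. Our action has the same fields, gauge symmetries and cubic couplings. It is supersymmetric off shell, has non-negative energy and propagates causally, for every compact gauge group and representation. We also determine all two-derivative completions. They depend on a single function, and none of the ghost-free ones is polynomial. Absence of ghosts on a complete scalar manifold forces a minimal amount of curvature, and our action attains this minimum. The positivity properties persist after exact coupling to supergravity.

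PACS: 11.15.-q, 11.30.Pb, 12.60.Jv

Key Words: Non-Abelian Tensor, N = 1 Supersymmetry, Tensor Hierarchy, Ghosts, Positive Energy.

## 1. Introduction

The tensor hierarchies of de Wit, Nicolai and Samtleben [1] allow a two-form to carry a non-Abelian charge, provided a Stueckelberg vector accompanies it. In six dimensions their supersymmetric Lagrangians have indefinite kinetic terms [2]. In four dimensions, Nishino and Rajpoot [3] supersymmetrized the simplest hierarchy [2,4]. They used a Yang-Mills multiplet $(A_\mu,\lambda)$, a tensor multiplet (TM) $(B_{\mu\nu},\chi,\varphi)$ and a compensator vector multiplet (CVM) $(C_\mu,\rho)$.

We take any compact gauge group $\mathcal G$ with Lie algebra $\mathfrak g$. The TM and CVM lie in a real orthogonal representation $R\neq0$ without $\mathfrak g$-singlets. Singlets can be added as free multiplets, and a complex representation counts as a real one of twice the dimension. The gauge couplings are absorbed into the antisymmetric generators $T_I$. We write $X\varphi\equiv X^IT_I\varphi$ and $D_\mu=\partial_\mu+A_\mu$, with signature $(-,+,+,+)$. The field strengths are

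$$H_{\mu\nu}=2D_{[\mu}C_{\nu]}+mB_{\mu\nu},\tag{1.1a}$$

$$G_{\mu\nu\rho}=3D_{[\mu}B_{\nu\rho]}+\tfrac3m F_{[\mu\nu}C_{\rho]}=\tfrac3m D_{[\mu}H_{\nu\rho]}.\tag{1.1b}$$

Any $\mathcal G$-invariant Lagrangian built from $F,H,G$ and the matter fields has all the gauge symmetries of [3].

For $p\in R$ define a linear map $M(p):\mathfrak g\to R$, a length $\ell$ and a set $\Omega$ by

$$M(p)X\equiv \frac1m Xp,\qquad \ell\equiv\max_{|p|=1}\|M(p)\|,\qquad \Omega\equiv\{p:\|M(p)\|<1\}.\tag{1.2}$$

Here $\|\cdot\|$ is the operator norm. The set $\Omega$ is convex and bounded, and it contains the ball $|p|<1/\ell$. The bosonic Lagrangian of [3] reads

$$\mathcal L_0=-\tfrac1{12}G_{\mu\nu\rho}^2-\tfrac12(D_\mu\varphi)^2-\tfrac12m^2|\varphi|^2-\tfrac14F_{\mu\nu}^2-\tfrac14H_{\mu\nu}^2+\tfrac12H^{\mu\nu}\!\cdot M(\varphi)F_{\mu\nu}.\tag{1.3}$$

Ref. [3] fixed the Lagrangian through cubic order, and left open whether the series terminates. Sezgin and Wulff [5] then found an exact off-shell completion. Its physical bosonic terms are precisely (1.3), and its four-fermion terms become non-polynomial when the auxiliary fields are eliminated. Superfield formulations of larger hierarchies were given in [6] and recently in [7], and hierarchies in N = 1 supergravity were studied in [8].

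The last three terms of (1.3), however, form an indefinite quadratic form once $\|M(\varphi)\|>1$. To our knowledge, no completion without this defect has been given. We establish the following results.

(i) For every $\mathcal G$ and $R$ there is an exact off-shell completion of [3] whose kinetic terms are positive everywhere and whose scalar manifold is complete. Its bosonic sector obeys the dominant energy condition and has a causal, locally well-posed Cauchy problem.

(ii) All two-derivative completions, as defined in section 4, are described by one function $\Phi(\varphi)$. They are ghost-free exactly when the Hessian of $\Phi$ is positive and its gradient lies in $\Omega$. No ghost-free completion is polynomial.

(iii) For a complete ghost-free completion, the infimum of the holomorphic sectional curvature of the dual Kähler metric is at most $-\pi^2\ell^2/4$. This bound is attained for every $\mathcal G$ and $R$.

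(iv) The completion couples to N = 1 supergravity in closed form, without ghosts and with non-negative ADM mass.

Our tools have a history. General functions of linear multiplets and their duals go back to [9]. They were applied to neutral massive tensors in [10], and their effect on gauge couplings is familiar from Chern-Simons couplings [11]. Our superfield strengths are a special case of those in [6,7]. The bound (iii) is of the Ahlfors-Yau type [12], but we prove it directly.

Section 2 presents the Lagrangian and its positivity. Section 3 derives it in superspace and dualizes it. Section 4 proves (ii) and the bound in (iii), and section 5 treats supergravity. Concluding remarks are in section 6. Appendix A contains the curvature computation and shows that the bound is attained.

## 2. Component Formulation of the Ghost-Free TM

Let $\Phi(\varphi)=\frac12|\varphi|^2+\mathcal O(\varphi^4)$ be a smooth $\mathcal G$-invariant function. Subscripts on $\Phi$ denote derivatives, and $p_i\equiv\Phi_i$. We combine the Yang-Mills multiplet and the CVM into $\mathbb F^A=(F,H)$, $\Lambda^A=(\lambda,\rho)$ and auxiliary fields $\mathbb Y^A=(Y,Y')$. In the two-component notation of [13], our Lagrangian is

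$$\begin{aligned}\mathcal L={}&-\tfrac12\Phi_{ij}\Big(D_\mu\varphi^iD^\mu\varphi^j+\tfrac16G^i_{\mu\nu\rho}G^{j\,\mu\nu\rho}\Big)-\tfrac12m^2|\varphi|^2\\&-\tfrac14\mathcal N_{AB}\mathbb F^A_{\mu\nu}\mathbb F^{B\,\mu\nu}+\tfrac12\mathcal N_{AB}\mathbb Y^A\mathbb Y^B\\&-{\rm Re}\Big(i\Phi_{ij}\bar\chi^i\bar\sigma^\mu D_\mu\chi^j+i\mathcal N_{AB}\Lambda^A\sigma^\mu D_\mu\bar\Lambda^B\Big)+\mathcal L',\end{aligned}\tag{2.1}$$

where

$$\mathcal N=\begin{pmatrix}1&-M(p)^T\\-M(p)&1\end{pmatrix}.\tag{2.2}$$

The remainder $\mathcal L'$ consists of fermion mass, Yukawa, Pauli and four-fermion terms. It contains no derivative of a fermion and is at most linear in $\mathbb Y$. It is fixed exactly by the superspace action (3.5), which makes (2.1) supersymmetric off shell for every $\Phi$.

We call the theory *ghost-free* if $\Phi_{ij}$ and $\mathcal N$ are positive definite at every $\varphi$. We call it *complete* if the scalar metric $\Phi_{ij}$ is geodesically complete. The eigenvalues of $\mathcal N$ other than 1 are $1\pm s_k$, where the $s_k$ are the singular values of $M(p)$. Hence

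$$\text{ghost-free}\iff \Phi_{ij}>0\ \text{ and }\ \nabla\Phi(\varphi)\in\Omega\quad\text{for all }\varphi.\tag{2.3}$$

The point is that $\mathcal N$ depends on $\nabla\Phi$, which can stay bounded while $\varphi$ does not. We choose

$$\Phi_b(\varphi)=\frac1b\Big[s\arctan s-\tfrac12\ln(1+s^2)\Big],\qquad s\equiv\sqrt b\,|\varphi|,\qquad b\ge b_*\equiv\frac{\pi^2\ell^2}4.\tag{2.4}$$

This function is real analytic on $R$ and equals $\frac12|\varphi|^2-\frac b{12}|\varphi|^4+\cdots$. Its gradient is $p=\varphi\arctan(s)/s$. Its Hessian has the radial eigenvalue $1/(1+s^2)$ and the transverse eigenvalue $\arctan(s)/s$, both positive. Since $|p|<\pi/(2\sqrt b)$,

$$\mathcal N\ \ge\ 1-\ell|p|\ >\ 1-\sqrt{b_*/b}\ \ge\ 0.\tag{2.5}$$

So the theory is ghost-free, and for $b>b_*$ the bound on $\mathcal N$ is uniform. The radial distance from the origin is $\sigma={\rm arcsinh}(s)/\sqrt b$, which is unbounded, so the theory is also complete. The potential is $(m^2/2b)\sinh^2(\sqrt b\,\sigma)$.

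We add four remarks.

First, the bosonic energy density is, with spatial indices $k,l$,

$$\begin{aligned}T_{00}={}&\tfrac12\Phi_{ij}\Big(D_0\varphi^iD_0\varphi^j+D_k\varphi^iD_k\varphi^j+G^i_{123}G^j_{123}+\tfrac12G^i_{0kl}G^j_{0kl}\Big)\\&+\tfrac12\mathcal N_{AB}\Big(\mathbb F^A_{0k}\mathbb F^B_{0k}+\tfrac12\mathbb F^A_{kl}\mathbb F^B_{kl}\Big)+\tfrac12m^2|\varphi|^2.\end{aligned}\tag{2.6}$$

Under (2.3) it is non-negative, and it vanishes only when $\varphi$ and all field strengths do. Diagonalizing $\Phi_{ij}$ and $\mathcal N$ at a point writes $T_{\mu\nu}$ as a positive combination of ordinary one-, two- and three-form stress tensors and a non-negative potential term. The dominant energy condition therefore holds.

Second, for $\Phi=\frac12|\varphi|^2$, which gives (1.3), the energy is unbounded below. Choose unit vectors $X\in\mathfrak g$ and $n\in R$ with

$$|M(n)X|=\ell.\tag{2.7}$$

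Take initial data $\varphi=u(x)n$, where $u$ has compact support and equals a constant $r>1/\ell$ on a ball. With $\alpha_0\ne0$ supported in that ball, put

$$A=\alpha X\,dx^3,\qquad \alpha=\alpha_0(x)\sin qx^1,\qquad H_{kl}=M(\varphi)F_{kl}.\tag{2.8}$$

Let $D_0\varphi$ and all field strengths with a time index vanish. The constraints, which are the $A_0$ and $H_{0k}$ equations, then hold term by term. Also $G_{123}=0$, because $dH=A\wedge H=0$. The energy is

$$E=\tfrac12(1-\ell^2r^2)\int d^3x\,\big[(\partial_1\alpha)^2+(\partial_2\alpha)^2\big]+\mathcal O(q^0),\tag{2.9}$$

which tends to $-\infty$ as $q\to\infty$.

Third, the ghost region of (1.3) is reached at low energy density. The field $\varphi=rn\sin mt$, with all other fields zero, is an exact solution. It leaves $\Omega$ as soon as its energy density exceeds $m^2/2\ell^2$. This is smaller than the scale $\ell^{-4}$ set by the non-renormalizable couplings by a factor of order $(m\ell)^2$, the squared gauge coupling.

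Fourth, eliminating $\mathbb Y$ produces four-fermion terms containing $(1-M^TM)^{-1}$. This is the non-polynomial factor of [5], and it has poles where $\varphi\in\partial\Omega$. For (2.4) it is regular everywhere.

## 3. Superspace Reformulation and Duality

We follow the conventions of [13]. Let $\nabla_\alpha$ be the Yang-Mills covariant derivative, and let $W_\alpha$ be the canonically normalized $\mathfrak g$-valued field strength. In the chiral representation $\bar\nabla=\bar D$ and $\nabla_\alpha=D_\alpha+\Gamma_\alpha$, with $-\frac14\bar D^2\Gamma_\alpha=-2iW_\alpha$. Since $\bar D^2D_\alpha$ annihilates chiral superfields, every covariantly chiral $Z$ in $R$ obeys

$$-\tfrac14\bar\nabla^2\nabla_\alpha Z=-2iW_\alpha Z.\tag{3.1}$$

The TM and CVM enter through the covariantly chiral spinor $\Psi_\alpha=m\mathsf B_\alpha-\frac14\bar\nabla^2\nabla_\alpha\mathsf C$. Here $\mathsf B_\alpha$ is covariantly chiral and $\mathsf C$ is a real compensator, so $\Psi_\alpha$ can be varied as an arbitrary covariantly chiral superfield. Define

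$$L\equiv\frac1{2m}{\rm Im}\,\nabla^\alpha\Psi_\alpha,\qquad \Sigma\equiv-\tfrac14\bar\nabla^2L=-\frac1{2m}W^\alpha\Psi_\alpha,\tag{3.2}$$

where the last equality follows from (3.1). The components, defined by covariant projection, are

$$\begin{aligned}W&=-i\lambda+\big(Y-i\sigma^{\mu\nu}F_{\mu\nu}\big)\theta+\theta\theta\,\sigma^\mu D_\mu\bar\lambda,\\ \Psi&=-i\rho+\big(Y'-im\varphi-i\sigma^{\mu\nu}H_{\mu\nu}\big)\theta+\theta\theta\,\big(\sigma^\mu D_\mu\bar\rho+2im\chi\big).\end{aligned}\tag{3.3}$$

They give $L|=\varphi$, $\nabla_\alpha L|=\chi_\alpha$ and

$$\nabla_\alpha\bar\nabla_{\dot\alpha}L|=-\sigma^\mu_{\alpha\dot\alpha}(g_\mu+iD_\mu\varphi)+\text{fermion bilinears},\qquad g^\sigma\equiv\tfrac16\epsilon^{\mu\nu\rho\sigma}G_{\mu\nu\rho}.\tag{3.4}$$

This is the Abelian formula with $\partial\to D$. Indeed, commuting $\nabla_\mu$ with a spinor derivative produces only a gaugino, which here multiplies another fermion.

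Our action is

$$I=-2\int d^4x\,d^4\theta\ \Phi(L)+\Big[\tfrac14\int d^4x\,d^2\theta\,\big(W^\alpha\!\cdot W_\alpha+\Psi^\alpha\!\cdot\Psi_\alpha\big)+{\rm h.c.}\Big].\tag{3.5}$$

It is manifestly gauge invariant and supersymmetric, with no truncation in the number of fields.

To obtain (2.1), we apply $-\frac14\nabla^2$ to

$$-\tfrac14\bar\nabla^2\Phi(L)=\Phi_i\Sigma^i-\tfrac14\Phi_{ij}\bar\nabla_{\dot\alpha}L^i\bar\nabla^{\dot\alpha}L^j.$$

We display all terms that are purely bosonic or contain a derivative of a fermion, and write $[\ ]_F$ for the $\theta\theta$ component:

$$\tfrac1{16}\nabla^2\bar\nabla^2\Phi(L)\big|=p\cdot[\Sigma]_F-\tfrac14\Phi_{ij}(g+iD\varphi)^i_\mu(g+iD\varphi)^{j\,\mu}+\tfrac i2\Phi_{ij}\bar\chi^i\bar\sigma^\mu D_\mu\chi^j+\cdots.\tag{3.6}$$

The first integral in (3.5) is $-2$ times the real part of (3.6). Since $g_\mu g^\mu=-\frac16G_{\mu\nu\rho}G^{\mu\nu\rho}$, the last two terms give the $\Phi_{ij}$ terms of (2.1). By the antisymmetry of $T_I$ we have $p\cdot\Sigma=\frac12\Psi^\alpha\cdot M(p)W_\alpha$. The first term therefore combines with the chiral integral into

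$$\tfrac14\mathcal N_{AB}(p)\,\big[\mathbb W^{A\alpha}\mathbb W^B_\alpha\big]_F+{\rm h.c.},\qquad\mathbb W\equiv(W,\Psi).\tag{3.7}$$

Inserting (3.3) gives the $\mathcal N$ terms of (2.1) and the potential.

All the actions (3.5) agree through cubic order. For quadratic $\Phi$, the multiplets and bosonic terms are those of [5] without its $\theta$-term. The fermionic terms of a two-derivative N = 1 theory are fixed by the bosonic ones [14], so this case is the model of [5]. As shown there, its cubic truncation is the Lagrangian of [3], after rescalings and a shift of $\rho$ by $M(\varphi)\lambda$.

We next dualize (3.5). Assume $\Phi_{ij}>0$, and let $K(p)=p\cdot\varphi-\Phi(\varphi)$ be the Legendre transform. For (2.4),

$$K_b(p)=-\frac1b\ln\cos\big(\sqrt b\,|p|\big),\qquad |p|<\frac\pi{2\sqrt b}.\tag{3.8}$$

In (3.5), replace $-2\Phi(L)$ by $2K(P)-2P\cdot L$, with a real superfield $P$. Eliminating $P$ restores (3.5). Alternatively, a partial integration gives

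$$-2\int d^4\theta\,P\cdot L=-\tfrac i2\int d^2\theta\,\mathcal W^\alpha\!\cdot\Psi_\alpha+{\rm h.c.},\qquad \mathcal W_\alpha\equiv-\frac1{4m}\bar\nabla^2\nabla_\alpha P.\tag{3.9}$$

The $\Psi$ equation is now algebraic, with solution $\Psi_\alpha=i\mathcal W_\alpha$. Hence (3.5) is classically equivalent to

$$\tilde I=2\int d^4x\,d^4\theta\,K(P)+\Big[\tfrac14\int d^4x\,d^2\theta\,\big(W^\alpha\!\cdot W_\alpha+\mathcal W^\alpha\!\cdot\mathcal W_\alpha\big)+{\rm h.c.}\Big].\tag{3.10}$$

For quadratic $K$, this is the off-shell superspace form of the Proca-Yang-Mills system asked for in [5].

Now write $P=mU-{\rm Im}\,Z$, with $U$ real and $Z$ covariantly chiral. By (3.1),

$$\mathcal W_\alpha=\hat W_\alpha+M(Z)W_\alpha,\qquad \hat W_\alpha\equiv-\tfrac14\bar\nabla^2\nabla_\alpha U.$$

The pair $(W,\hat W)$ is the superfield strength of the group $\mathcal G\ltimes R$, whose translations shift $Z$. Thus (3.10) is a standard gauged sigma model, with scalars $z=a-ip$, no superpotential, and

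$$\text{Kähler potential }\ 2K(p),\qquad f(z)=S(z)^TS(z),\qquad S(z)\equiv\begin{pmatrix}1&0\\M(z)&1\end{pmatrix}.\tag{3.11}$$

Here $f$ is the gauge kinetic function. Its complete on-shell Lagrangian is the one given in [13,14] for these data. The kinetic matrices, for bosons and fermions alike, are $K_{ij}=(\Phi^{-1})_{ij}$ and

$${\rm Re}\,f=S(a)^T\begin{pmatrix}1-M(p)^TM(p)&0\\0&1\end{pmatrix}S(a).\tag{3.12}$$

This confirms (2.3) independently.

The dual form also settles the Cauchy problem. Let $\hat A_\mu$ be the $\mathcal G\ltimes R$ gauge field, and impose $w\equiv\partial^\mu\hat A_\mu=0$. By the Bianchi identity, ${\rm Im}\,f$ contributes no second derivatives to the field equations. The second derivatives are then ${\rm Re}f\,\Box\hat A_\mu$ and $K_{ij}\Box z^j$.

Under (2.3) both matrices are invertible everywhere. The bosonic equations are therefore semilinear wave equations with smooth coefficients. Smooth data have a unique local solution, and signals travel within the light cone [15].

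The gauge condition is preserved. The Noether identity gives the linear wave equation $D^\mu({\rm Re}f\,\partial_\mu w)=0$, and Gauss's law makes $\partial_0w$ vanish initially along with $w$. This completes the proof of (i).

## 4. Generalization to Arbitrary Two-Derivative Completions

We now show that (3.5) is the only possibility at the two-derivative level. Consider a theory with the fields and gauge symmetries of [3]. Its scalars lie in a manifold diffeomorphic to $R$, and its bosonic Lagrangian is

$$Q_1(\varphi;D\varphi,G)+Q_2(\varphi;F,H)-V(\varphi).\tag{4.1}$$

Here $Q_1$ and $Q_2$ are arbitrary quadratic forms with $\varphi$-dependent coefficients, and parity-odd terms are allowed. We require agreement with (1.3) through cubic order.

Add the term $\mathcal V\wedge(DH-mG)$, treat $G$ as independent, and eliminate $G$ and $H$. This is an invertible Legendre transformation near the vacuum, and everywhere if the kinetic terms are positive. Substituting $\mathcal V_\mu=U_\mu+D_\mu a/m$ gives a sigma model with scalars $(\varphi,a)$ and gauge group $\mathcal G\ltimes R$.

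We call the theory a *two-derivative completion* if this dual belongs to the general class of N = 1 theories of vector and chiral multiplets [13,14]. That class has the following properties.

(a) The scalar manifold is Kähler. The gauge group acts by holomorphic isometries with equivariant moment maps $\mathcal P_A$.

(b) The vector kinetic terms are given by a holomorphic matrix $f$.

(c) The potential is $\frac12({\rm Re}f)^{-1\,AB}\mathcal P_A\mathcal P_B$ plus the F-term of an invariant holomorphic superpotential.

(d) These data fix the fermionic terms.

Our claim is that every such completion coincides with (3.5) near the vacuum, for some $\Phi$, up to field redefinitions and total derivatives. If it is ghost-free and complete, the same holds globally. The proof has four steps.

First, the dual Lagrangian contains the vectors' field strengths only through $F$ and $D\mathcal V=DU+M(a)F$. Therefore

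$$f(\varphi,a)=S(a)^Tf_0(\varphi)S(a),\qquad f_0(0)=1,\tag{4.2}$$

for some matrix $f_0$.

Second, the translations of $a$ commute. By equivariance their moment maps Poisson-commute, so their orbits are isotropic. The orbits have half the dimension of the manifold, and are thus Lagrangian. The holomorphic vector fields of the translations consequently form a commuting frame. The dual coframe is closed and holomorphic. Integrating it from the vacuum gives $\mathcal G$-equivariant holomorphic functions

$$z=a+a_0(\varphi)-ip(\varphi),\tag{4.3}$$

which are local coordinates everywhere.

Since $S(z+z')=S(z)S(z')$, the holomorphic matrix $(S(z)^{-1})^Tf\,S(z)^{-1}$ is independent of $a$. It is therefore constant, and $f=S(z)^TS(z)$ as in (3.11). We absorb $a_0$ into $a$. In the tensor formulation this adds the total derivative $d(a_0\cdot G)$.

Third, the Hermitian metric in the coordinates $z$ depends only on $p$. It is real because the orbits are Lagrangian. The Kähler condition then makes it a Hessian $K_{ij}(p)$.

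The translation moment maps are proportional to functions $\hat\varphi_i$ with $d\hat\varphi_i=K_{ij}dp^j$. They vanish at the vacuum because $R$ has no singlets. A holomorphic superpotential invariant under the translations is constant, and $V(0)=0$ excludes Fayet-Iliopoulos terms.

All the data now agree with (3.11). By (d) the theory is (3.5), with $\hat\varphi$ as its scalar field and $\Phi$ the Legendre transform of $K$. The coefficient of $G^2$ is $\Phi_{ij}$, so agreement at cubic order means $\Phi=\frac12|\hat\varphi|^2+\mathcal O(\hat\varphi^4)$.

Fourth, suppose the theory is ghost-free and complete. Then (3.12) gives $p\in\Omega$ everywhere. Let $\gamma(t)$ be a path along which $\hat\varphi$ moves on a straight line with unit velocity $n$. Then $|\dot\gamma|^2=n\cdot\dot p$, and the Cauchy-Schwarz inequality gives

$$\int_0^T|\dot\gamma|\,dt\le\sqrt{T\,{\rm diam}\,\Omega}.\tag{4.4}$$

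By completeness the path extends to all $t$. The flat metric pulled back by the local diffeomorphism $\hat\varphi$ is thus geodesically complete. Hence $\hat\varphi$ is a covering map onto $R$, and so a diffeomorphism. (Q.E.D.)

In every ghost-free completion, the coefficient of $H^{\mu\nu}F_{\mu\nu}$ is the bounded, non-constant function $M(p(\varphi))$. Such a function is not a polynomial in any global scalar coordinates. This answers the question of [3] for the whole class: the series cannot terminate without introducing ghosts. Statement (ii) follows.

The quartic couplings cannot be arbitrarily weak either. Their invariant measure in the scalar sector is the holomorphic sectional curvature $\mathcal H$ of $ds^2=K_{ij}dz^id\bar z^j$, which vanishes for the model of [5]. We claim that every complete ghost-free completion satisfies

$$\inf\mathcal H\ \le\ -\frac{\pi^2\ell^2}4.\tag{4.5}$$

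To prove this, suppose $\mathcal H\ge-b$ everywhere, with $b>0$. Take $X$ and $n$ as in (2.7), and put $h(t)\equiv\Phi_{ij}(tn)\,n^in^j$. The curvature formula (A.2) gives

$$(1/h)''\le2b.\tag{4.6}$$

Since $h(0)=1$ and $h'(0)=0$, it follows that $h\ge1/(1+bt^2)$. Integrating,

$$\lim_{t\to\infty}n\cdot p(tn)=\int_0^\infty h\,dt\ \ge\ \frac\pi{2\sqrt b}.\tag{4.7}$$

On the other hand, $n$ maximizes $|Xn|$ among unit vectors. It is therefore an eigenvector of $X^TX$, with eigenvalue $m^2\ell^2$. For $p\in\Omega$ this gives

$$\ell\,|n\cdot p|\le\frac1m|Xp|<1.\tag{4.8}$$

Comparing (4.7) and (4.8) yields $b\ge\pi^2\ell^2/4$. (Q.E.D.)

Appendix A shows that $\Phi_b$ has $\inf\mathcal H=-b$. The choice $b=b_*$ thus gives equality in (4.5), which proves (iii).

## 5. Coupling to N = 1 Supergravity

We use old minimal curved superspace [13], with gravitational constant $\kappa$, and adapt the duality for neutral multiplets in [10]. The spinor $\Psi_\alpha$ remains covariantly chiral, and $L$ is defined as in (3.2). Choose $b\ge b_*$ with $b>2\kappa^2/3$, and set

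$$\hat K(p)\equiv\frac3{2\kappa^2}\Big(1-e^{-2\kappa^2K_b/3}\Big)=\frac3{2\kappa^2}\Big[1-\cos^\nu\big(\sqrt b\,|p|\big)\Big],\qquad\nu\equiv\frac{2\kappa^2}{3b}<1.\tag{5.1}$$

The radial derivative of $\hat K$ is proportional to $\sin x\,\cos^{\nu-1}x$, with $x=\sqrt b\,|p|$. It increases from 0 to $\infty$ with positive slope. So $\hat K$ is strictly convex, and its Legendre transform $\hat\Phi$ is smooth on all of $R$. The locally supersymmetric action is

$$I_{\rm SG}=-\int d^4x\,d^4\theta\,E\,\Big[\frac3{\kappa^2}+2\hat\Phi(L)\Big]+\Big[\tfrac14\int d^4x\,d^2\Theta\,2\mathcal E\,\big(W^\alpha\!\cdot W_\alpha+\Psi^\alpha\!\cdot\Psi_\alpha\big)+{\rm h.c.}\Big].\tag{5.2}$$

Its matter part reduces to (3.5) as $\kappa\to0$.

The steps (3.9) and (3.10) go through with $\bar\nabla^2$ replaced by the curved chiral projector. They turn the first integrand into $-3\kappa^{-2}\exp(-2\kappa^2K_b(P)/3)$. The dual is therefore standard supergravity [13,14] with the data (3.11) and no superpotential. The Weyl rescaling to the Einstein frame is regular, because this exponential never vanishes.

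In that frame the matter kinetic matrices are again $K_{ij}$ and (3.12), and the graviton and gravitino terms are canonical. There are thus no ghosts at any value of the scalars.

The potential is the same D-term as before. Dualizing the massive vector back gives Einstein gravity minimally coupled to the bosonic part of (2.1), with $\Phi=\Phi_b$ and $\varphi=\nabla K_b(p)$. This matter obeys the dominant energy condition by section 2. The positive mass theorem [16] then gives non-negative ADM mass for all complete, asymptotically flat bosonic initial data. This proves (iv).

## 6. Concluding Remarks

We have given an exact N = 1 theory of a charged two-form that keeps the cubic couplings of [3] and has positive energy for all field values. The ghosts of the earlier completion come from its choice of quartic and higher terms. Supersymmetry fixes how the gauge kinetic matrix depends on $p$, but leaves the relation between $p$ and $\varphi$ free. The arctangent relation keeps $p$ inside $\Omega$ with the least possible curvature.

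The $\theta$-term of [5] can be included by adding an imaginary part to the coefficient of $\Psi^2$ in (3.5). This changes neither $\Phi_{ij}$ nor $\mathcal N$.

Our results are classical. The theory remains non-renormalizable, and we do not claim that tree-level unitarity extends beyond energies of order $1/\ell$. The existence statement for the field equations is local in time. The classification covers the two-derivative class of section 4, and does not address higher derivatives or additional multiplets.

## Appendix A: Curvature of the Dual Scalar Manifold

For $ds^2=K_{ij}(p)\,dz^id\bar z^j$, the holomorphic sectional curvature in the direction $v$ is

$$\mathcal H=-\frac{\big(K_{ijkl}-K_{ika}(K^{-1})^{ab}K_{bjl}\big)v^i\bar v^jv^k\bar v^l}{2\,(K_{ij}v^i\bar v^j)^2}.\tag{A.1}$$

It is normalized as the Gaussian curvature in complex dimension one.

Put $u=K''v$, and let $\Phi^{ab}$ be the inverse of $\Phi_{ab}$. Differentiating $K''=(\Phi'')^{-1}$ and contracting with $v$'s converts $K_{ijk}$ into $-\Phi_{ijk}$ contracted with $u$'s. In the same way, $K_{ijkl}$ becomes $-\Phi_{ijkl}$ plus the three pairings of $\Phi_{ija}\Phi^{ab}\Phi_{bkl}$. One pairing cancels the second term of (A.1). With the positive semi-definite matrix $\tau^{ij}\equiv{\rm Re}(u^i\bar u^j)$, we obtain

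$$\mathcal H=-\frac{Q}{2(\Phi_{ij}\tau^{ij})^2},\qquad Q\equiv\big(2\Phi_{ija}\Phi^{ab}\Phi_{bkl}-\Phi_{ijkl}\big)\tau^{ij}\tau^{kl}.\tag{A.2}$$

For $u=n$ at the point $\varphi=tn$, the Cauchy-Schwarz inequality gives $Q\ge2h'^2/h-h''=h^2(1/h)''$. This proves (4.6).

We now show that $\mathcal H\ge-b$ for $\Phi_b$. By scaling we may take $b=1$. At $\varphi=rn$, with $n$ any unit vector and $r>0$, define

$$A\equiv\frac1{1+r^2},\qquad B\equiv\frac{\arctan r}r,\qquad\Delta\equiv B-A>0.$$

Let $a,b,c,d$ label directions orthogonal to $n$. The non-zero derivatives are

$$\begin{gathered}\Phi_{nn}=A,\qquad\Phi_{nnn}=A',\qquad\Phi_{nnnn}=A'',\\ \Phi_{ab}=B\delta_{ab},\qquad\Phi_{nab}=B'\delta_{ab},\qquad\Phi_{nnab}=B''\delta_{ab},\\ \Phi_{abcd}=\frac{B'}r\,(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).\end{gathered}\tag{A.3}$$

Write $\alpha=\tau^{nn}$, $\beta^a=\tau^{na}$, $\gamma^{ab}=\tau^{ab}$ and $y={\rm tr}\,\gamma$. Positivity of $\tau$ gives $|\beta|^2\le\alpha y$ and ${\rm tr}\,\gamma^2\le y^2$. Then $\Phi_{ij}\tau^{ij}=A\alpha+By$, and

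$$Q=\frac2A(A'\alpha+B'y)^2+\frac{8B'^2}B|\beta|^2-A''\alpha^2-2B''\alpha y-4B''|\beta|^2-\frac{B'}r\big(y^2+2\,{\rm tr}\,\gamma^2\big).\tag{A.4}$$

We substitute $A'=-2rA^2$, $B'=-\Delta/r$ and $B''=2\Delta/r^2-2A^2$. The $\alpha^2$ terms cancel in the combination

$$\begin{aligned}2(A\alpha+By)^2-Q\ \ge\ &\frac{4A\Delta}{r^2}\,\alpha y+8A\Big(\frac\Delta{r^2B}-A\Big)|\beta|^2\\&+\Big(2B^2-\frac{2\Delta^2}{r^2A}-\frac{3\Delta}{r^2}\Big)y^2.\end{aligned}\tag{A.5}$$

Set $r=\tan x$, so that $A=\cos^2x$ and $B=x\cot x$. The coefficient of $y^2$ becomes $B^2w_1/r^2$. The first line of the right side is linear in $|\beta|^2$. It is non-negative at $\beta=0$, and it equals $4A^2w_2\,\alpha y/(r^2B)$ at $|\beta|^2=\alpha y$. Here

$$w_1\equiv\Big(\frac{\sin x}x\Big)^2+\frac{\tan x}x-2,\qquad w_2\equiv\Big(\frac x{\sin x}\Big)^2+\frac x{\tan x}-2.\tag{A.6}$$

Both are positive for $0<x<\pi/2$, by the two Wilker inequalities [17]. We recall short proofs.

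For $w_1$, the function $\sin x\cos^{-1/3}x-x$ vanishes at 0 and has derivative $\frac23\cos^{2/3}x+\frac13\cos^{-4/3}x-1>0$. Hence $\sin^3x>x^3\cos x$, and the arithmetic-geometric mean inequality gives $w_1>0$.

For $w_2$, the function $w_2\sin^2x$ vanishes at 0 together with its first derivative. Its second derivative is $4\sin x\,(\sin x-x\cos x)>0$.

The right side of (A.5) is therefore non-negative, and $\mathcal H\ge-1$. Equality holds in the radial direction, where $\beta=\gamma=0$. The point $r=0$ follows by continuity. Restoring $b$, we have $\inf\mathcal H=-b$. (Q.E.D.)
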